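\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Simple Proofs on Inevitable Cycles of Multiple-Edge Protographs for QC LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Park, Hong, No, and Shin showed that the irreducible subgraphs of a protograph which force cycles in all of its quasi-cyclic (QC) lifts are exactly the theta graphs and the dumbbell graphs. They then determined all parameters of regular protographs with column-weight three, $J$ rows, and $J-2$ double edges which admit lifts of girth at least 14. In this paper, short self-contained proofs of both results are given. The first is derived from one observation: a closed non-reversing walk which traverses a cycle in both directions must leave that cycle twice. No minimal counterexample and no analysis of bridges is needed. The second is reduced to a degree count and two explicit families of triples, without appeal to any existence theorem for block designs.
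\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{Q}{uasi-cyclic} (QC) low-density parity-check (LDPC) codes are obtained from a small bipartite graph, the protograph \cite{Thorpe}, by replacing its edges with circulant permutations. Large girth is desirable for iterative decoding, but some cycles survive every choice of circulants. For instance, a $2\times3$ all-one submatrix limits the girth to 12 \cite{Fossorier}. Parallel edges create even shorter cycles of this kind. They are nevertheless of interest because they can raise upper bounds on the minimum distance \cite{Smarandache}.

The subgraphs responsible for such inevitable cycles were listed up to length 12 in \cite{OSullivan} and, for single-edge protographs, up to length 20 in \cite{Kim}. Kelley and Walker \cite{Kelley} studied them through abelian-forcing walks, theta graphs, and dumbbell graphs. Park, Hong, No, and Shin \cite[Theorem~1]{Park} classified them for all lengths. An equivalent statement is the Fundamental Lemma of Friedman, Izsak, and Silberman \cite{FIS} on the abelian girth of a graph, whose proof is the simplest earlier one known to us. Both proofs take a shortest abelian-forcing walk and split into cases according to the graph it traverses. In the harder case this graph has a bridge, and the crossings of the bridge and the structure on its two sides have to be analyzed.

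The classification is applied in \cite[Theorem~4]{Park} to regular protographs with column-weight three, $J$ rows, and $J-2$ double edges. Six families of parameters are shown to be the only candidates for girth at least 14. They are realized in \cite[Section~V-A]{Park} by means of Steiner systems, configurations with parallel classes, difference triangle sets, pairwise balanced designs, and two special constructions.

In this paper, both results are proved in full by simpler arguments. The statements are those of \cite{Park}, and the contribution lies in the proofs. For the classification, we start from any abelian-forcing walk and any cycle on it. The walk makes at least two excursions from the cycle, and the shortest excursion gives the required subgraph. The factor four on the connecting path of a dumbbell, which is the reason for the earlier analysis of bridges, comes from taking the shorter of two lengths twice. For the regular protographs, the six families are read off from a single parameter $m\le 4$, and all the designs are written down directly.

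Section~\ref{sec:inev} fixes the notation and relates inevitable cycles to girth. Section~\ref{sec:ici} proves the classification, and Section~\ref{sec:14} treats the regular protographs. Section~\ref{sec:concl} concludes the paper.

\section{Inevitable Cycles of QC LDPC Codes}\label{sec:inev}

\subsection{QC LDPC Codes}

A \emph{protograph} is a finite bipartite multigraph. It is identified with its $J\times L$ incidence matrix, so that its vertices are called rows and columns, and an entry 2 is a \emph{double edge}. Subgraphs need not be induced.

Choose a lift size $z$ and a shift value $s_e\in\Z_z$ for each edge $e$, with distinct values on parallel edges. The \emph{lift} has vertices $(v,t)$, where $v$ is a vertex of the protograph and $t\in\Z_z$. An edge $e$ between a row $u$ and a column $v$ gives the $z$ edges joining $(u,t+s_e)$ to $(v,t)$. The lift is the Tanner graph of a QC LDPC code.

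\subsection{Inevitable Cycles}

We use the terminology of \cite{Kelley} and \cite{Park}. The length of a walk $W$ is denoted by $l(W)$ and its reverse by $\bar W$. A walk is \emph{non-reversing} if consecutive edges are different. A non-reversing closed walk of positive length is \emph{tailless non-reversing closed} (TNC) if its last and first edges are also different. Two parallel edges form a cycle of length two. If a non-reversing walk repeats a vertex, then a shortest closed subwalk of positive length is a cycle.

Let $n_e(W)$ be the number of traversals of $e$ from its column to its row, minus the number in the opposite direction. A closed walk $W$ lifts to a closed walk exactly when
\begin{equation}\label{eq:shift}
\sum_e n_e(W)\,s_e\equiv0 \pmod z .
\end{equation}

\begin{definition}
A TNC walk $W$ is \emph{abelian-forcing} if $n_e(W)=0$ for all $e$. The least length of such a walk in a protograph $P$ is denoted by $a(P)$, with $a(P)=\infty$ if there is none. We call $a(P)$ the length of the shortest \emph{inevitable cycle} of $P$.
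\end{definition}

The following standard fact justifies the name.

\begin{lemma}\label{lem:girth}
Every lift of $P$ has girth at most $a(P)$. For every integer $g$ with $2\le g\le a(P)$, some lift has girth at least $g$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:shift}, an abelian-forcing walk always lifts to a TNC walk of the same length, and this walk contains a cycle. For the second claim, give the $k$ edges of $P$ the shift values $1,g,\ldots,g^{k-1}$ and take $z=g^k$. A cycle of length less than $g$ in the lift would project to a TNC walk $W$ satisfying \eqref{eq:shift} with all $|n_e(W)|<g$. Reducing \eqref{eq:shift} modulo $g,g^2,\ldots,g^k$ in turn gives $n_e(W)=0$ for all $e$, contrary to $g\le a(P)$.
\end{IEEEproof}

\section{Subgraphs Inducing Inevitable Cycles}\label{sec:ici}

Let $\mathcal P_{2i}$ be the set of protographs $P$ such that $a(P)=2i$ and $a(P')>2i$ for every proper subgraph $P'$. Its members are taken up to permutations of rows, permutations of columns, and transposition. These are the irreducible \emph{inevitable-cycle-inducing} (ICI) subgraphs of length $2i$. As in \cite[Table~I]{Park}, each is listed under the length of its shortest inevitable cycle.

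\begin{definition}[\cite{Kelley}]
The \emph{theta graph} $T(x_1,x_2,x_3)$ is the union of three internally disjoint paths $X_1,X_2,X_3$ of positive lengths $x_1,x_2,x_3$ from one vertex to another. The \emph{dumbbell graph} $D(z_1,z_2;y)$ consists of two disjoint cycles $Z_1,Z_2$ of lengths $z_1,z_2$ and a path $Y$ of length $y$ from $Z_1$ to $Z_2$ which meets them only at its ends. For $y=0$, the cycles instead share exactly one vertex.
\end{definition}

These graphs are bipartite when $x_1,x_2,x_3$ have the same parity and $z_1,z_2$ are even, which is assumed throughout. Define their \emph{costs} by
\[
w\big(T(x_1,x_2,x_3)\big)=2(x_1+x_2+x_3),\qquad
w\big(D(z_1,z_2;y)\big)=2(z_1+z_2)+4y .
\]
The cost is the length of the respective abelian-forcing walk \cite{Park}
\begin{equation}\label{eq:walks}
X_1\bar X_2X_3\bar X_1X_2\bar X_3,\qquad
Z_1YZ_2\bar Y\bar Z_1Y\bar Z_2\bar Y .
\end{equation}
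The whole difficulty of the classification is the converse, which is the next lemma.

\begin{lemma}\label{lem:key}
The graph traversed by an abelian-forcing walk $W$ contains a theta or dumbbell graph $H$ with $w(H)\le l(W)$.
\end{lemma}
\begin{IEEEproof}
Let $C$ be any cycle in this graph. Read $W$ cyclically and cut it at every visit to a vertex of $C$. Each piece is either one edge of $C$ or an \emph{excursion}, that is, a walk with both ends on $C$ but with no edge and no inner vertex on $C$.

Since $W$ traverses each edge of $C$ both ways, its direction of travel along $C$ changes at least twice in one round of $W$. Each change requires an excursion, because two consecutive steps along $C$ in opposite directions would use the same edge. Hence there are at least two excursions, and a shortest one, $Q$, satisfies
\begin{equation}\label{eq:key}
2\,l(C)+2\,l(Q)\le l(W).
\end{equation}

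If the inner vertices of $Q$ are distinct, then $H=C\cup Q$ is a theta graph or a dumbbell graph with $y=0$, and its cost is the left side of \eqref{eq:key}. Otherwise $Q=Q_1ZQ_2$, where $Z$ is a cycle on inner vertices of $Q$ and is therefore disjoint from $C$. Both $Q_1$ and $\bar Q_2$ lead from $C$ to $Z$, so a shortest path $Y$ from $C$ to $Z$ has $2\,l(Y)\le l(Q_1)+l(Q_2)$. The dumbbell graph $H=C\cup Y\cup Z$ thus has cost
\[
2\,l(C)+2\,l(Z)+4\,l(Y)\le 2\,l(C)+2\,l(Q)\le l(W).
\]
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~1]{Park}}]\label{thm:ici}
For every protograph $P$,
\begin{equation}\label{eq:min}
a(P)=\min\{\,w(H): H\subseteq P \text{ is a theta or dumbbell graph}\,\},
\end{equation}
where $\min\emptyset=\infty$. The set $\mathcal P_{2i}$ consists exactly of the graphs $T(x_1,x_2,x_3)$ with $2(x_1+x_2+x_3)=2i$ and the graphs $D(z_1,z_2;y)$ with $2(z_1+z_2)+4y=2i$.
\end{theorem}
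\begin{IEEEproof}
Equation \eqref{eq:min} follows from \eqref{eq:walks} and Lemma~\ref{lem:key}. Deleting an edge from a theta or dumbbell graph $H$ leaves at most one cycle in each component, so no proper subgraph $H'$ of $H$ contains a theta or dumbbell graph. Thus \eqref{eq:min} gives $a(H)=w(H)$ and $a(H')=\infty$, that is, $H\in\mathcal P_{w(H)}$. Conversely, by \eqref{eq:min}, any $P\in\mathcal P_{2i}$ contains such an $H$ with $a(H)=w(H)=2i$, and irreducibility forces $P=H$.
\end{IEEEproof}

In particular, $a(P)\ge14$ if and only if $P$ contains none of the six graphs of cost at most 12,
\begin{equation}\label{eq:six}
T(1,1,1),\quad D(2,2;0),\quad D(2,2;1),\quad T(3,1,1),\quad T(2,2,2),\quad D(4,2;0).
\end{equation}
The first three are a triple edge, two double edges sharing a vertex, and two double edges joined by an edge. Each of the last three contains a 4-cycle.

\section{Regular Protographs Avoiding Inevitable Cycles of Length Less Than 14}\label{sec:14}

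Call a protograph $P$ a \emph{$(J,d_c)$-protograph} if it has $J$ rows, column-weight 3, row-weight $d_c\ge4$, exactly $J-2$ double edges, and $a(P)\ge14$. Throughout this section, put
\[
n=J-2,\qquad m=2d_c-n .
\]

\subsection{Reduction to Packings}

\begin{definition}
An \emph{$(n,m)$-packing} is a family of blocks on $n$ points, consisting of $m\ge0$ disjoint pairs and some triples, such that two points share at most one block and every point lies in exactly $r=(n+m-4)/2$ blocks.
\end{definition}

Note that $r=d_c-2$. Such a packing plays the role of the submatrix $[B|T]$ in \cite{Park}.

\begin{lemma}\label{lem:reduce}
For $d_c\ge4$, a $(J,d_c)$-protograph exists if and only if an $(n,m)$-packing exists.
\end{lemma}
\begin{IEEEproof}
Consider a $(J,d_c)$-protograph. Since $D(2,2;0)$ is absent, the double edges lie in $n$ different rows, which we call \emph{points}. Let $\alpha$ and $\beta$ be the other two rows. The double edge at a point $v$ lies in a column $\ell_v$, whose third edge goes to a row $c(v)$. Since $D(2,2;1)$ is absent, $c(v)\in\{\alpha,\beta\}$. A 4-cycle through $v$, together with the double edge at $v$, would form $T(3,1,1)$ or $D(4,2;0)$. Hence
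\begin{center}
$(*)$\quad a point shares at most one column with any other row.
\end{center}
For each column other than the $\ell_v$, take the set of its points as a block. Such a column meets three distinct rows, since $T(1,1,1)$ is absent. It therefore contains a point $v$, and by $(*)$ it misses $c(v)$. So the block is a triple, or a pair whose column meets the row in $\{\alpha,\beta\}$ other than $c(v)$. By $(*)$, the pairs are disjoint and two points share at most one block. Of the $2d_c$ edges at $\alpha$ and $\beta$, exactly $n$ go to the columns $\ell_v$, so there are $m$ pairs. Each point lies in $d_c-2$ blocks, as required.

Conversely, take an $(n,m)$-packing and write $m=m_\alpha+m_\beta$ with $m_\alpha,m_\beta\le\lceil m/2\rceil$. Adjoin $\alpha$ to $m_\alpha$ of the pairs and $\beta$ to the others. Choose a map $c$ from the points to $\{\alpha,\beta\}$ which takes these values $d_c-m_\alpha$ and $d_c-m_\beta$ times, respectively, and which sends each point of a pair to the symbol not adjoined to that pair. This is possible because the two numbers add up to $n$, and $n\ge2m$ gives $d_c-m\ge\lceil m/2\rceil$, whence $d_c-m_\alpha\ge2m_\beta$ and $d_c-m_\beta\ge2m_\alpha$.

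As columns, take the resulting triples and, for each point $v$, a column with 2 in row $v$ and 1 in row $c(v)$. All columns have weight 3 and all rows have weight $d_c$. No two rows share two columns, so there is no 4-cycle. There is no triple edge, and no two double edges meet or are joined by an edge. Thus all graphs in \eqref{eq:six} are absent.
\end{IEEEproof}

The protograph just constructed is also connected. Every point is linked to $\alpha$ or $\beta$. If $m>0$, a pair links $\alpha$ to $\beta$. If $m=0$, a point shares blocks with $n-4\ge n/2$ others, so one of them has a different value of $c$.

\subsection{Construction of the Packings}

Two classical families of triples suffice. The zero-sum triples go back at least to Schreiber \cite{Schreiber} and Wilson \cite{Wilson}. The triples \eqref{eq:bose} below are those of Bose \cite{Bose} and Skolem \cite{Skolem}, and their use for $m=2$ adapts the $6k+5$ construction described in \cite{Lindner}. The exchange of three blocks for $m=3$ and the packing for $m=4$ are taken from \cite{Park}.

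\begin{lemma}\label{lem:pack}
Let $n\ge7$. An $(n,m)$-packing exists in each of the following cases:
\[
\begin{array}{lll}
m=0,\ n\equiv0,4\pmod 6;\quad & m=1,\ n\equiv1,5\pmod6;\quad & m=2,\ n\equiv4\pmod6;\\
m=3,\ n\equiv1,3\pmod6; & m=4,\ n=8. &
\end{array}
\]
\end{lemma}
\begin{IEEEproof}
\emph{1) $m=0,1$:} For $N$ coprime to 6, take all 3-subsets $\{x,y,u\}$ of $\Z_N$ with $x+y+u=0$. Two points share at most one of them. A point $x\ne0$ shares one with every $y$ except the three distinct values $x$, $-2x$, and $-x/2$, so it lies in $(N-3)/2$ triples. The point 0 lies in the $(N-1)/2$ triples $\{0,x,-x\}$. Erasing 0 from the single triple $\{0,1,-1\}$ gives an $(N,1)$-packing. Discarding 0 and all triples through it instead gives an $(N-1,0)$-packing.

\emph{2) $m=2,3$:} For a permutation $f$ of $\Z_q$, take on $\Z_q\times\Z_3$ the triples
\begin{equation}\label{eq:bose}
\{(x,j),\,(y,j),\,(f(x+y),j+1)\},\qquad x\ne y,\quad j\in\Z_3 .
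\end{equation}
They cover every pair of points exactly once, except that the pairs $\{(x,j),(f(2x),j+1)\}$ are uncovered. Indeed, this is clear for two points with the same second coordinate, and the pair $\{(x,j),(u,j+1)\}$ determines $y=f^{-1}(u)-x$, which is allowed unless $u=f(2x)$.

For $m=2$, write $n=3q+1$ with $q$ odd and let $f(s)=-s/2$. Each point is in two uncovered pairs and hence in $(3q-3)/2$ triples. Add a point $\infty$ and the blocks
\[
\{\infty,(0,0)\},\qquad\{(0,1),(0,2)\},\qquad
\{\infty,(x,j),(-x,j+1)\}\quad\big(1\le x\le\tfrac{q-1}2,\ j\in\Z_3\big).
\]
They use no covered pair and contain each old point once. Now every point, including $\infty$, lies in $(3q-1)/2=r$ blocks.

For $m=3$, first complete \eqref{eq:bose} so that every pair is covered once. If $n=3q$ with $q$ odd, let $f(s)=s/2$ and add the triples $\{x\}\times\Z_3$. If $n=3q+1$ with $q=2h$, let $f(2x)=x$ and $f(2x+1)=x+h$ for $0\le x<h$, and add a point $\infty$ and the triples $\{x\}\times\Z_3$ and $\{\infty,(x+h,j),(x,j+1)\}$ for $0\le x<h$, $j\in\Z_3$. In both cases every point lies in $(n-1)/2=r$ triples. Choose three points $p_1,p_2,p_3$ not forming a block. The three blocks $\{p_j,p_{j+1},p'_j\}$, with indices modulo 3, involve six distinct points because no pair is covered twice. Replace them by $\{p_1,p_2,p_3\}$ and the three disjoint pairs $\{p_j,p'_j\}$. Every point remains in $r$ blocks, and no pair is covered twice.

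\emph{3) $m=4$:} Take the lines of the affine plane $\Z_3^2$ and erase the origin. This leaves four disjoint pairs and eight triples, with each point in $4=r$ blocks.
\end{IEEEproof}

\subsection{Determination of the Parameters}

\begin{theorem}[{\cite[Theorem~4 and Section~V-A]{Park}}]\label{thm:14}
A $(J,d_c)$-protograph exists if and only if $(J,d_c)=(10,6)$, or $J\ge9$ and $(J,d_c)$ appears in the following table.
\[
\begin{array}{|c||c|c|c|c|}
\hline
m & 0 & 1 & 2 & 3\\ \hline
d_c & (J-2)/2 & (J-1)/2 & J/2 & (J+1)/2\\ \hline
J \bmod 6 & 0,\,2 & 1,\,3 & 0 & 3,\,5\\ \hline
\end{array}
\]
\end{theorem}
\begin{IEEEproof}
Existence follows from Lemmas~\ref{lem:reduce} and~\ref{lem:pack}. Conversely, a $(J,d_c)$-protograph gives an $(n,m)$-packing, and $3\mid d_cJ$ by counting edges. A point of the packing shares blocks with $2r-1=n+m-5$ other points if it lies in a pair, and with $n+m-4$ otherwise. Only $n-1$ are available. Hence either $m\le3$, or $m=4$ and the four pairs cover all points, in which case $(J,d_c)=(10,6)$.

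Let $m\le3$. If $n\le6$, then $2m\le n$ and $n+m=2d_c\ge8$ force $(n,m)=(6,2)$, for which $d_cJ=32$ is not divisible by 3. Thus $J\ge9$. Finally, $2d_c=J-2+m$ gives $J\equiv m\pmod2$ and $3\mid J(J-2+m)$, which is the last row of the table.
\end{IEEEproof}

Sorted by $J\bmod6$, these are precisely the six families of \cite{Park}.

\begin{example}
The parameters $J=9$, $d_c=4$ need a special construction in \cite{Park}, but here they are the case $N=7$ of the zero-sum triples. The $(7,1)$-packing has the blocks $\{1,6\}$, $\{0,2,5\}$, $\{0,3,4\}$, $\{1,2,4\}$, and $\{3,5,6\}$. Adjoin $\alpha$ to the pair and let $c^{-1}(\alpha)=\{0,2,3\}$. With the rows ordered as $0,\ldots,6,\alpha,\beta$, the protograph is
\[
\left[\begin{array}{ccccccc|ccccc}
2&0&0&0&0&0&0&0&1&1&0&0\\
0&2&0&0&0&0&0&1&0&0&1&0\\
0&0&2&0&0&0&0&0&1&0&1&0\\
0&0&0&2&0&0&0&0&0&1&0&1\\
0&0&0&0&2&0&0&0&0&1&1&0\\
0&0&0&0&0&2&0&0&1&0&0&1\\
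0&0&0&0&0&0&2&1&0&0&0&1\\ \hline
1&0&1&1&0&0&0&1&0&0&0&0\\
0&1&0&0&1&1&1&0&0&0&0&0
\end{array}\right].
\]
By Lemma~\ref{lem:girth}, it has a lift of girth at least 14.
\end{example}

\section{Conclusions}\label{sec:concl}

The classification of ICI subgraphs of all lengths follows from the single inequality \eqref{eq:key}, which holds because an abelian-forcing walk leaves each of its cycles at least twice. For regular protographs with column-weight three and $J-2$ double edges, the parameters allowing girth at least 14 follow from counting the neighbors of one point in a packing, and all of them are realized by elementary explicit constructions.

\begin{thebibliography}{99}

\bibitem{Thorpe}
J.~Thorpe, ``Low-density parity-check (LDPC) codes constructed from protographs,'' \emph{IPN Progress Report} 42-154, 2003.

\bibitem{Fossorier}
M.~P.~C. Fossorier, ``Quasi-cyclic low-density parity-check codes from circulant permutation matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, pp.~1788--1793, 2004.

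\bibitem{Smarandache}
R.~Smarandache and P.~O. Vontobel, ``Quasi-cyclic LDPC codes: Influence of proto- and Tanner-graph structure on minimum Hamming distance upper bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, pp.~585--607, 2012.

\bibitem{OSullivan}
M.~E. O'Sullivan, ``Algebraic construction of sparse matrices with large girth,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp.~718--727, 2006.

\bibitem{Kim}
S.~Kim, J.-S. No, H.~Chung, and D.-J. Shin, ``Quasi-cyclic low-density parity-check codes with girth larger than 12,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~8, pp.~2885--2891, 2007.

\bibitem{Kelley}
C.~A. Kelley and J.~L. Walker, ``LDPC codes from voltage graphs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008, pp.~792--796.

\bibitem{Park}
H.~Park, S.~Hong, J.-S. No, and D.-J. Shin, ``Design of multiple-edge protographs for QC LDPC codes avoiding short inevitable cycles,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, pp.~4598--4614, 2013. Numbering refers to arXiv:1210.3906.

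\bibitem{FIS}
J.~Friedman, A.~Izsak, and L.~Silberman, ``Abelian girth and girth,'' arXiv:1511.03678, 2015.

\bibitem{Schreiber}
S.~Schreiber, ``Covering all triples on $n$ marks by disjoint Steiner systems,'' \emph{J. Combin. Theory Ser. A}, vol.~15, pp.~347--350, 1973.

\bibitem{Wilson}
R.~M. Wilson, ``Some partitions of all triples into Steiner triple systems,'' in \emph{Hypergraph Seminar}, Lecture Notes in Math., vol.~411. Springer, 1974, pp.~267--277.

\bibitem{Bose}
R.~C. Bose, ``On the construction of balanced incomplete block designs,'' \emph{Ann. Eugenics}, vol.~9, pp.~353--399, 1939.

\bibitem{Skolem}
T.~Skolem, ``Some remarks on the triple systems of Steiner,'' \emph{Math. Scand.}, vol.~6, pp.~273--280, 1958.

\bibitem{Lindner}
C.~C. Lindner and C.~A. Rodger, \emph{Design Theory}, 2nd ed. CRC Press, 2009, ch.~1.

\end{thebibliography}
\end{document}
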